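\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[On Saito's condition and top differential forms]
{On Saito's normal crossing condition\\ and top differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


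\begin{abstract}
Saito's normal crossing condition requires the regular differential $0$-forms on a complex analytic space to be weakly holomorphic.
For reduced equidimensional spaces which are free in codimension one, a theorem of Schulze says that it characterizes normal crossing divisors in codimension one.
This article gives a short proof.
The condition is dual to surjectivity, in codimension one, of the pullback of top differential forms to the normalization, and evaluating this surjection at a point determines the singularity.
Without any freeness hypothesis, the same argument characterizes the spaces which in codimension one are products of a union of coordinate axes with a manifold.
\end{abstract}

\maketitle

\section*{Introduction}

Saito~\cite{Sai80} attached to each logarithmic $1$-form along a reduced hypersurface $D$ a residue, which is a meromorphic function on $D$.
He observed that all residues are weakly holomorphic if $D$ is normal crossing in codimension one, and he proved the converse for plane curves.
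The converse in all dimensions is due to Granger and Schulze~\cite{GS14}; a variant of the proof was given by Faber~\cite{Fab15}.

By a result of Aleksandrov~\cite{Ale90}, the residues form the sheaf $\omega_D^0$ of regular differential $0$-forms.
Such a sheaf exists on every reduced equidimensional complex analytic space $X$ (see \cite{Bar78,Ker83}).
Writing $\nu\colon\tilde X\to X$ for the normalization, Schulze~\cite{Sch16} calls the equality
\[
\nu_*\omega_{\tilde X}^0=\omega_X^0
\]
\emph{Saito's normal crossing condition (SNCC)}.
Its left-hand side is the sheaf $\nu_*\O_{\tilde X}$ of weakly holomorphic functions.
He calls $X$ \emph{free} if its local rings are Gorenstein and have Cohen--Macaulay $\omega$-Jacobian ideals (see \cite[Defs.~5.5, 6.1]{Sch16}).
A property holds \emph{in codimension one} if it holds off an analytic subset of codimension at least $2$.
Our aim is a short proof of his main result.

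\begin{thm}[{\cite[Thm.~0.1]{Sch16}}]\label{main}
For a reduced equidimensional complex analytic singularity $X$ that is free in codimension one, SNCC is equivalent to $X$ being a normal crossing divisor in codimension one.
\end{thm}

It turns out to be easiest to ignore freeness until the last step.
Denote by $C_s\subseteq(\CC^s,0)$ the reduced union of the $s\ge1$ coordinate axes.
We call a singularity of dimension $r$ a \emph{cross} if it is isomorphic to $C_s\times(\CC^{r-1},0)$ for some $s$.

\begin{thm}\label{general}
For a reduced complex analytic singularity $X$ of pure dimension $r\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ satisfies SNCC.
\item[(b)] The pullback $\nu^*\colon\Omega_X^r\to\nu_*\Omega_{\tilde X}^r$ is surjective in codimension one.
\item[(c)] $X$ is a cross in codimension one.
\end{enumerate}
\end{thm}

In \S\ref{duality} we see that (a) and (b) are dual to each other over a Noether normalization.
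In \S\ref{cross} we evaluate the surjection (b) at a point.
This shows at once that the branches are smooth and that their tangent spaces have linearly independent Pl\"ucker vectors, and (c) follows from the immersion theorem.
Theorem~\ref{main} results in \S\ref{gorenstein} because a Gorenstein cross has at most two branches.

The argument in \cite{Sch16}, modeled on \cite{GS14}, uses Gorenstein duality to turn SNCC into the equality of the $\omega$-Jacobian and the conductor ideal.
A formula of Piene~\cite{Pie79} then yields smooth branches.
After that SNCC is shown to descend to unions of branches and to transversal curves of products, and these curves are classified by induction on the number of branches.
The idea of dualizing SNCC is taken from these two articles: condition (b) is a form of their equality of ideals (see \cite[Cor.~5.7]{Sch16}) which makes sense for all $X$.
For complete intersection curves, residues were related to K\"ahler differentials by Pol~\cite{Pol18}.
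The simplification here is that duality is needed only for vector bundles, and that the linear algebra of \S\ref{cross} replaces Piene's formula, both descent results and the classification of curves.
From \cite{Sch16} we use only definitions.

Crosses are familiar from the theory of seminormality.
The $C_s$ are the seminormal curve singularities, and their recognition by independent tangents is classical (see \cite{Bom73,Dav78}).
In higher dimension crosses are among the multicross singularities of Leahy and Vitulli~\cite{LV81}.
By Theorem~\ref{general} every $C_s$ satisfies SNCC.
This corrects some intermediate statements of \cite{Sch16} on non-Gorenstein singularities (see Remark~\ref{correction}).

\section{Regular differential forms and duality}\label{duality}

Let $X$ be a reduced complex analytic singularity of pure dimension $r\ge1$.
We denote a small representative by the same letter.
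We choose it closed in an open subset of $\CC^n$ and equipped with a \emph{Noether normalization}, that is, a finite surjective map
\[
\pi\colon X\to S
\]
to a domain $S\subseteq\CC^r$ with coordinates $y_1,\dots,y_r$.
The sheaf $\Omega_X^r$ of K\"ahler $r$-forms is a quotient of $\Omega^r_{\CC^n}\vert_X$.
We abbreviate $-^\vee:=\sHom_{\O_S}(-,\Omega_S^r)$, where $\Omega_S^r\cong\O_S$.

Finite maps preserve coherence of sheaves, and they map analytic sets to analytic sets of the same dimension.
Besides this we use three textbook facts (see \cite{GR84}).
\begin{enumerate}
\item[(F1)] A normal space is smooth in codimension one.
\item[(F2)] A torsion-free coherent $\O_S$-module is locally free in codimension one.
\item[(F3)] If $\F$ is a coherent $\O_S$-module then sections of $\F^\vee$ extend uniquely across analytic sets of codimension at least $2$.
\end{enumerate}
The last one is the second Riemann extension theorem, since $\F^\vee$ is locally the kernel of a map of free modules.

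We recall the definition of $\omega_X^0$.
Let $R=\O_{S,y}$ for some $y\in S$, with field of fractions $K$, and set $L:=(\pi_*\O_X)_y\otimes_RK$.
This is the ring of germs of meromorphic functions along $\pi^{-1}(y)$, a finite product of finite field extensions of $K$.
Since $\pi$ is generically a local isomorphism,
\[
(\pi_*\Omega_X^r)_y\otimes_RK=L\,dy,\quad dy:=dy_1\wedge\dots\wedge dy_r,
\]
and one sets $\Tr(g\,dy):=\Tr_{L/K}(g)\,dy$.
The \emph{regular differential $0$-forms} are the meromorphic functions given by
\begin{equation}\label{def}
(\pi_*\omega_X^0)_y=\bigl\{f\in L\bigm\vert\Tr(f\alpha)\in R\,dy\text{ for all }\alpha\in(\pi_*\Omega_X^r)_y\bigr\}.
\end{equation}
They do not depend on $\pi$ (see \cite{Bar78} or \cite[(3.3), \S5]{Ker83}).
As the trace form of $L/K$ is non-degenerate, every $R$-linear map $(\pi_*\Omega_X^r)_y\to R\,dy$ equals $\alpha\mapsto\Tr(f\alpha)$ for a unique $f\in L$.
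The same applies to $\pi\circ\nu\colon\tilde X\to S$, with the same $L$ and the same trace.
Therefore
\begin{equation}\label{dual}
\pi_*\omega_X^0=(\pi_*\Omega_X^r)^\vee,\quad
\pi_*\nu_*\omega_{\tilde X}^0=(\pi_*\nu_*\Omega_{\tilde X}^r)^\vee,
\end{equation}
and the inclusion $\nu_*\omega_{\tilde X}^0\subseteq\omega_X^0$ becomes the transpose of $\nu^*$.
It is in the form \eqref{dual} that the definition appears in \cite[(1.3), (1.4)]{Sch16}.

\begin{prp}\label{onto}
The singularity $X$ satisfies SNCC if and only if the map $\nu^*\colon\Omega_X^r\to\nu_*\Omega_{\tilde X}^r$ is surjective in codimension one.
\end{prp}

\begin{proof}
Let $\F$ and $\G$ be the quotients of $\pi_*\Omega_X^r$ and $\pi_*\nu_*\Omega_{\tilde X}^r$ by their $\O_S$-torsion.
Since $\nu$ is generically an isomorphism, $\nu^*$ induces an inclusion $\F\subseteq\G$.
Torsion does not affect duals, so by \eqref{dual} SNCC says that $\G^\vee\to\F^\vee$ is an isomorphism.

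By (F1) and (F2), there is an analytic set $E\subset S$ of codimension at least $2$ such that, over $S\setminus E$, the space $\tilde X$ is smooth and $\F$ and $\G$ are locally free.
For $y\in S\setminus E$ the module $(\pi_*\nu_*\Omega_{\tilde X}^r)_y$ is then torsion-free, and
\[
\nu^*\text{ is surjective along }\pi^{-1}(y)
\iff\F_y=\G_y
\iff\G_y^\vee\to\F_y^\vee\text{ is bijective}.
\]
Thus SNCC makes $\nu^*$ surjective off $\pi^{-1}(E)$.
Conversely, if $\nu^*$ is surjective in codimension one then $\G^\vee\to\F^\vee$ is an isomorphism in codimension one, and hence everywhere by (F3).
\end{proof}

\section{Cross singularities}\label{cross}

We keep the notation of \S\ref{duality}.
For a point $x\in X$ with preimages $p_1,\dots,p_s\in\tilde X$, the stalk of $\nu^*$ is the map
\[
\nu_x^*\colon\Omega^r_{X,x}\to\bigoplus_{i=1}^s\Omega^r_{\tilde X,p_i}.
\]
The images $X_i$ of the germs $(\tilde X,p_i)$ are the \emph{branches} of $(X,x)$.
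We first give a sufficient and then a necessary condition for surjectivity.

\begin{lem}\label{coordinate}
If $(X,x)$ is isomorphic to a union of $r$-dimensional coordinate subspaces then $\nu_x^*$ is surjective.
This applies to crosses and to normal crossing divisors.
\end{lem}

\begin{proof}
The normalization is the disjoint union of the subspaces.
An $r$-form on the subspace with coordinates $u_{j_1},\dots,u_{j_r}$ reads $g(u_{j_1},\dots,u_{j_r})\,du_{j_1}\wedge\dots\wedge du_{j_r}$.
The same expression defines an ambient form which pulls back to zero on every other $r$-dimensional coordinate subspace.
\end{proof}

\begin{lem}\label{pluecker}
Assume that $\tilde X$ is smooth at $p_1,\dots,p_s$ and that $\nu_x^*$ is surjective.
Then $\nu$ maps each $(\tilde X,p_i)$ isomorphically onto $X_i$, and the sum of the lines $\bigwedge^rT_xX_i\subseteq\bigwedge^r\CC^n$ is direct.
\end{lem}

\begin{proof}
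By hypothesis, the values of $\nu^*\alpha$ at $p_1,\dots,p_s$ can be prescribed arbitrarily by a choice of $\alpha\in\Omega^r_{\CC^n,x}$.
The value at $p_i$ is $\alpha(x)\circ\bigwedge^rd_{p_i}\nu$.
So the linear map
\[
\sum_{i=1}^s{\textstyle\bigwedge^r}d_{p_i}\nu\colon
\bigoplus_{i=1}^s{\textstyle\bigwedge^r}T_{p_i}\tilde X\to{\textstyle\bigwedge^r}\CC^n
\]
has a surjective transpose and is therefore injective.
In particular each $d_{p_i}\nu$ has rank $r$, so $\nu$ embeds $(\tilde X,p_i)$ into $(\CC^n,x)$.
The $i$th summand then maps onto $\bigwedge^rT_xX_i$.
\end{proof}

\begin{prp}\label{normalform}
If $\nu^*$ is surjective in codimension one then $X$ is a cross in codimension one.
\end{prp}

\begin{proof}
Let $Z$ be the reduced singular locus of $X$, so $\dim Z\le r-1$.
We discard the support of the cokernel of $\nu^*$, the sets $\nu(\Sing\tilde X)$ and $\Sing Z$, and the images of the irreducible components of $\nu^{-1}(Z)$ of dimension less than $r-1$.
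Their union is analytic of codimension at least $2$ in $X$.
Let $x$ be a remaining point.
Smooth germs are crosses, so we may assume that $x\in Z$.

By Lemma~\ref{pluecker}, each branch $X_i$ is smooth and $X_i\cap Z\cong(\nu^{-1}(Z),p_i)$.
The latter has dimension $r-1$ by the choice of $x$.
Hence the smooth germ $(Z,x)$ has dimension $r-1$ and lies in every $X_i$.
Choose an isomorphism $\varphi_0\colon(\CC^{r-1},0)\to(Z,x)$ and extend it to isomorphisms
\[
\varphi_i\colon(\CC\times\CC^{r-1},0)\to X_i,\quad\varphi_i(0,z)=\varphi_0(z),\quad i=1,\dots,s.
\]
Using addition in $\CC^n$, define
\[
\Phi\colon(\CC^s\times\CC^{r-1},0)\to(\CC^n,x),\quad
\Phi(t,z):=\varphi_0(z)+\sum_{i=1}^s\bigl(\varphi_i(t_i,z)-\varphi_0(z)\bigr).
\]
On the $i$th branch of $C_s\times(\CC^{r-1},0)$ this map equals $\varphi_i$.
So it maps $C_s\times(\CC^{r-1},0)$ onto $(X,x)$.
As both germs are reduced, it remains to see that $\Phi$ is an immersion.

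Set $v_i:=\p_{t_i}\Phi(0)$ and $w_j:=\p_{z_j}\Phi(0)$.
Then $v_i,w_1,\dots,w_{r-1}$ is a basis of $T_xX_i$.
Put $w:=w_1\wedge\dots\wedge w_{r-1}$, which is $1$ if $r=1$.
By Lemma~\ref{pluecker}, the vectors $v_1\wedge w,\dots,v_s\wedge w$ are linearly independent.
Wedging a relation $\sum_ia_iv_i+\sum_jb_jw_j=0$ with $w$ thus shows that all $a_i$ vanish, and then so do all $b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Conditions (a) and (b) are equivalent by Proposition~\ref{onto}.
Proposition~\ref{normalform} leads from (b) to (c), and Lemma~\ref{coordinate} leads back.
\end{proof}

\section{Gorenstein crosses}\label{gorenstein}

Freeness enters only through the following well-known fact.

\begin{lem}\label{two}
If $C_s\times(\CC^{r-1},0)$ is Gorenstein then $s\le2$.
\end{lem}

\begin{proof}
The local ring is $A=\CC\{t,z\}/\ideal{t_it_j\mid i\ne j}$.
In the quotient
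\[
B:=A/\ideal{t_1+\dots+t_s,z_1,\dots,z_{r-1}}
\]
we have $t_i^2=t_i(t_1+\dots+t_s)=0$.
Hence $\mm_B^2=0$, and $\mm_B$ is a subspace of dimension $s-1$ of the socle of $B$.
A Gorenstein local ring modulo a system of parameters has a one-dimensional socle (see \cite[Prop.~3.1.19, Thm.~3.2.10]{BH93}), so $s-1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $X$ satisfies SNCC.
In codimension one it is a cross by Theorem~\ref{general}, and it is Gorenstein by the definition of freeness.
By Lemma~\ref{two} it is then, in codimension one, either smooth or isomorphic to $\{t_1t_2=0\}\subset(\CC^{r+1},0)$.
Conversely, if $X$ is a normal crossing divisor in codimension one then it satisfies SNCC by Lemma~\ref{coordinate} and Proposition~\ref{onto}.
\end{proof}

Hypersurfaces are Gorenstein, so together with Aleksandrov's description of residues this also reproves the theorem of Granger and Schulze.
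We close by checking directly that the hypothesis in Theorem~\ref{main} cannot be omitted.

\begin{exa}\label{axes}
Let $X=C_s$ and $\pi=t_1+\dots+t_s$, which restricts to the coordinate on each axis.
A meromorphic function on $X$ is a tuple $f=(f_1(t_1),\dots,f_s(t_s))$, and
\[
\Tr(f\,dt_i)=f_i(y)\,dy.
\]
By \eqref{def}, $f\in\omega_X^0$ if and only if all $f_i$ are holomorphic.
So $C_s$ satisfies SNCC for all $s$, but it is not a hypersurface for $s\ge3$.
\end{exa}

\begin{rmk}\label{correction}
According to \cite[Props.~4.11, 6.4]{Sch16}, SNCC would force every curve, and every space with smooth branches in codimension one, to be a normal crossing divisor in codimension one.
Example~\ref{axes} contradicts both statements.
The discrepancy originates in the proof of \cite[Lem.~4.7]{Sch16}, where the canonical module of $C_s$ for $s\ge3$ is identified with the maximal ideal.
However these modules are minimally generated by $s-1$ and $s$ elements, respectively.
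By Theorem~\ref{general} and Lemma~\ref{two}, both propositions hold if one adds the hypothesis of being Gorenstein in codimension one, or if one allows arbitrary crosses in the conclusion.
\end{rmk}

\end{document}
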